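\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\barO}{\overline{\Omega}}
\newcommand{\calE}{\mathcal E}
\newcommand{\Km}{\mathcal K_m}
\newcommand{\Xm}{\mathcal X_m}
\newcommand{\Dm}{\mathcal D_m}
\newcommand{\Sm}{\mathcal S_m}
\newcommand{\Am}{\mathcal A_m}

\begin{document}

\title{Strict Separation with Optimal Rate for Sixth-order\\
Cahn--Hilliard Type Equations with Logarithmic Potential}
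\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sixth-order Cahn--Hilliard system with logarithmic potential that contains the functionalized Cahn--Hilliard equation and the Willmore regularization as special cases. Schimperna and Wu constructed unique weak solutions for data of finite energy and asked whether, in three dimensions, they separate from the pure states $\pm1$. We prove that they do. More generally, in every dimension $d\le6$, any measurable datum with values in $[-1,1]$ that is not a pure state generates a unique global solution which is smooth and strictly separated for $t>0$, with a bound independent of the datum except for its mean. For $d=3$ and data of bounded energy, the distance from the pure states is at least $\exp(-Ct^{-1/4})$ for small $t$, and we show that this rate is optimal. As applications, the global attractor is finite dimensional and every solution converges to an equilibrium.
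\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K35, 35K55, 35B65, 35B40, 35B41.

\section{Introduction}

Let $\Omega\subset\RR^d$ be a bounded connected open set with $C^\infty$ boundary. We are concerned with the system
\begin{align}
 &\partial_tu=\Delta\mu &&\text{in }(0,T)\times\Omega,\label{eq:1}\\
 &\mu=-\Delta\omega+f'(u)\omega+\eta\omega &&\text{in }(0,T)\times\Omega,\label{eq:2}\\
 &\omega=-\Delta u+f(u) &&\text{in }(0,T)\times\Omega,\label{eq:3}\\
 &\dn u=\dn\Delta u=\dn\mu=0 &&\text{on }(0,T)\times\partial\Omega,\label{eq:bc}\\
 &u|_{t=0}=u_0 &&\text{in }\Omega.\label{eq:ic}
\end{align}
Here $f=F'$ is the derivative of the Flory--Huggins potential
\[
 F(r)=\tfrac12(1+r)\ln(1+r)+\tfrac12(1-r)\ln(1-r)-\tfrac\lambda2r^2,\qquad r\in(-1,1),
\]
and $\lambda,\eta$ are arbitrary real numbers. The unknown $u$ describes the composition of a binary mixture, whose pure states are $u=\pm1$. The system preserves the mean value of $u$ and is the $(H^1)'$-gradient flow of
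\begin{equation}\label{energy}
 \calE(u)=\io\Big[\frac12|-\Delta u+f(u)|^2+\eta\Big(\frac12|\nabla u|^2+F(u)\Big)\Big]\dd x.
\end{equation}
For $\eta<0$ this is the functionalized Cahn--Hilliard energy of amphiphilic mixtures, for $\eta=0$ a phase-field Willmore energy, and for $\eta>0$ the Willmore regularization of the Cahn--Hilliard energy. The modeling literature is surveyed in \cite{SW,CJW}.

The basic theory for the logarithmic potential is due to Schimperna and Wu \cite{SW}. For $d=3$ and data of finite energy, they proved existence and uniqueness of weak solutions, $H^3$-regularity for positive times, and existence of a global attractor. Higher regularity depends on the \emph{strict separation property}
\begin{equation}\label{sep}
 \sup_{t\ge s}\|u(t)\|_{L^\infty(\Omega)}<1\qquad\text{for every }s>0.
\end{equation}
Separation was obtained for $d\le2$ in \cite[Proposition~2.8]{SW}, and the case $d=3$ was left open in \cite[Remark~2.7]{SW}. Chen, Jing and Wu \cite[Proposition~2.2 and Remark~2.1]{CJW}, whose error analysis of a numerical scheme requires a separated solution, observed that for $d=3$ a separated datum stays separated for a short time. They recorded the global question as open, and we know of no later progress on it. For the fourth-order Cahn--Hilliard equation, \eqref{sep} holds for $d\le2$ \cite{MZ}, and separation for large times holds for $d=3$ \cite{AW}. Instantaneous separation for $d=3$ is known for some variants, such as the equation with singular diffusion \cite{SP2}, the nonlocal equation \cite{Po}, and a relaxed equation \cite{CGM,CGGGR}.

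We establish three results.
\begin{itemize}
\item[(A)] For $d\le6$, the problem has a unique global \emph{classical} solution, satisfying \eqref{sep}, for \emph{every} measurable datum with $|u_0|\le1$ and mean value in $(-1,1)$ (Theorem~\ref{thm:main}). The only physically admissible data left out are the constants $\pm1$.
\item[(B)] For $d=3$, we determine the optimal rate of separation for data of bounded energy (Theorem~\ref{thm:rate}).
\item[(C)] For $d\le3$, the global attractor is smooth and finite dimensional, and each trajectory converges to a single equilibrium (Theorem~\ref{thm:long}).
\end{itemize}

The proofs rest on two observations. First, separation follows from a bound on $\omega$ in $L^\infty$. In \cite{SW} the product $f'(u)\omega$ in \eqref{eq:2} is treated as a source term, which requires integrability of $f'(u)$ and leads to the restriction $d\le2$. We keep $f'(u)$ in the operator instead. It is bounded from below, so a comparison argument estimates $\omega$ in terms of $\mu$ without any information on the size of $f'(u)$. This is in the spirit of Frehse's second derivative bounds for the biharmonic obstacle problem \cite{Fr}. We combine it with two ingredients from \cite{SW}: the convexity of the singular part of $\calE$, which goes back to \cite{SP1}, and the estimate for the mean value of $\mu$.

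Second, near a nondegenerate maximum point $x_0$ of $u$, the singular terms are $O(|x-x_0|^{-2})$, however close $u(x_0)$ is to $1$. In three dimensions, their effect on $D^2u$ is then only logarithmic in $1-u(x_0)$. A suitable solution therefore follows the linear flow $\partial_tu=\Delta^3u$, which has no maximum principle, until it is exponentially close to a pure state.

Section~\ref{sec:main} contains the notation and the statements, and Section~\ref{sec:apriori} the \emph{a priori} estimates. Results (A), (B) and (C) are proved in Sections~\ref{sec:exi}, \ref{sec:opt} and \ref{sec:long}, respectively.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Throughout, $1\le d\le6$ and $m\in(-1,1)$ are fixed. Positive constants $c,C$ depend only on $\Omega,\lambda,\eta,m$, unless a subscript indicates a further dependence. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\overline v$ for the mean value of $v$. We set
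\[
 H=L^2(\Omega),\quad V=H^1(\Omega),\quad W_q=\{v\in W^{2,q}(\Omega):\dn v=0\},\quad W=W_2,
\]
and denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and scalar product of $H$. Note that $V\subset L^3(\Omega)$ and $W_7\subset C^1(\barO)$. Let $A=-\Delta$ with Neumann boundary conditions. For $w$ with zero mean we put $\|w\|_*=\|A^{-1/2}w\|$, which is equivalent to the norm of $V'$. If moreover $w\in W$, then
\begin{equation}\label{interp}
 \|w\|\le\|w\|_*^{2/3}\|Aw\|^{1/3},\qquad \|\nabla w\|\le\|w\|_*^{1/3}\|Aw\|^{2/3}.
\end{equation}

We use two classical facts about $A$. The kernel of $e^{-sA}$ is nonnegative and symmetric, has unit mass, and is at most $C(1+s^{-d/2})e^{-c|x-y|^2/s}$ \cite[Chapter~3]{Da}. Since $(A+k)^{-1}=\int_0^\infty e^{-ks}e^{-sA}\dd s$, it follows that
\begin{align}
 \|(A+k)^{-1}g\|_\infty&\le C_q\,k^{-1+d/(2q)}\|g\|_q &&(k\ge1,\ q\ge2,\ q>d/2),\label{res1}\\
 \|(A+1)^{-1}g\|_q&\le Cq^{2/3}\|g\|_3 &&(3\le q<\infty).\label{res2}
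\end{align}
Indeed, \eqref{res2} is a consequence of \eqref{res1} if $d\le5$. If $d=6$, the kernel of $(A+1)^{-1}$ is at most $C|x-y|^{-4}$. On a fixed ball, the $L^r$-norm of $|x|^{-4}$ with $1/r=2/3+1/q$ is at most $Cq^{2/3}$, so Young's inequality applies.

Next, for $1<q<\infty$, the realization of $A$ in $L^q(\Omega)$ with domain $W_q$ is sectorial of arbitrarily small angle \cite{Ag}. Thus $-A^3$ generates an analytic semigroup, and
\begin{equation}\label{semi}
 \|A^je^{-sA^3}g\|_q\le C_{j,q}\,s^{-j/3}\|g\|_q\qquad(0<s\le1,\ j=0,1,2,\dots).
\end{equation}

As in \cite{SW}, we write $f(r)=\beta(r)-\lambda r$, where
\[
 \beta(r)=\frac12\ln\frac{1+r}{1-r},\qquad\beta'(r)=\frac1{1-r^2},\qquad\beta''(r)=\frac{2r}{(1-r^2)^2}.
\]
The function $\beta$ measures the distance from the pure states:
\begin{equation}\label{dist}
 e^{-2|\beta(r)|}\le1-|r|\le2e^{-2|\beta(r)|}.
\end{equation}
We need the following classes of functions, each contained in the preceding one:
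\begin{align*}
 \Km&=\{v\in L^\infty(\Omega):\|v\|_\infty\le1,\ \overline v=m\},\\
 \Xm&=\{v\in\Km\cap W:\beta(v)\in H\},\\
 \Dm&=\{v\in\Km\cap W_7:\|v\|_\infty<1\},\\
 \Sm&=\{v\in\Dm\cap C^\infty(\barO):\dn\Delta v=0\}.
\end{align*}
The set $\Xm$ is the phase space of \cite{SW}. We measure the energy by
\[
 E(v)=1+\|\Delta v\|^2+\|\beta(v)\|^2\quad(v\in\Xm),\qquad E(v)=+\infty\quad(v\in\Km\setminus\Xm).
\]
For $v\in\Sm$, let $\omega(v)$ and $\mu(v)$ be given by \eqref{eq:2}--\eqref{eq:3}. With $G=\frac12f^2+\eta F$, so that $G'=f(f'+\eta)$, we have
\begin{align}
 &\calE(v)=\io\Big[\frac12|\Delta v|^2+\beta'(v)|\nabla v|^2+\Big(\frac\eta2-\lambda\Big)|\nabla v|^2+G(v)\Big]\dd x,\label{energy2}\\
 &\mu(v)=A^2v+N(v),\qquad N(v):=-(2f'(v)+\eta)\Delta v-\beta''(v)|\nabla v|^2+G'(v).\label{defN}
\end{align}
Since $\|\nabla v\|^2\le|\Omega|^{1/2}\|\Delta v\|$, formulas \eqref{energy} and \eqref{energy2} provide a constant $C_0$ such that
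\begin{equation}\label{coerc}
 cE(v)\le\calE(v)+C_0\le CE(v)\qquad\forall\,v\in\Sm.
\end{equation}

\subsection{Classical solutions and main results}

\begin{definition}
Let $u_0\in\Km$ and $T\in(0,\infty]$. A classical solution on $[0,T)$ is a function
\[
 u\in C([0,T);H)\cap C^\infty((0,T)\times\barO),\qquad|u|<1\ \text{ on }(0,T)\times\barO,
\]
that satisfies \eqref{eq:1}--\eqref{eq:bc} pointwise and $u(0)=u_0$.
\end{definition}

By conservation of mass, $u(t)\in\Sm$ for $0<t<T$.

\begin{theorem}[Well-posedness and strict separation]\label{thm:main}
Let $d\le6$, $\lambda,\eta\in\RR$ and $m\in(-1,1)$. For every $u_0\in\Km$, problem \eqref{eq:1}--\eqref{eq:ic} has a unique classical solution $u(t)=S(t)u_0$ on $[0,\infty)$. With constants independent of the data,
\begin{equation}\label{univ}
 \|u(t)\|_\infty\le1-\exp\big(-C(1+t^{-5/2})\big)\qquad\forall\,t>0,
\end{equation}
and the difference $w$ of two solutions with data in $\Km$ satisfies
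\begin{equation}\label{contdep}
 \|w(t)\|_*^2+\int_0^t\|Aw\|^2\dd s\le e^{Ct}\|w(0)\|_*^2\qquad\forall\,t\ge0.
\end{equation}
If $d=3$, then
\begin{equation}\label{rate}
 \|\beta(u(t))\|_\infty+\|\Delta u(t)\|_\infty\le C\min\big\{E(u_0)^{1/2}t^{-1/4},\ t^{-7/12}\big\}\qquad\forall\,t\in(0,1].
\end{equation}
If $d=3$ and $u_0\in\Xm$, then $u$ is the weak solution constructed in \cite{SW}.
\end{theorem}

The first bound in \eqref{rate} cannot be improved. To state this, let
\[
 \delta(t,R)=\inf\big\{1-\|S(t)u_0\|_\infty:\ u_0\in\Xm,\ E(u_0)\le R\big\}.
\]

\begin{theorem}[Optimal rate of separation]\label{thm:rate}
Let $d=3$. For any $\Omega,\lambda,\eta,m$ there are $t_0,R_0>0$ such that, for $0<t\le t_0$ and $R\ge R_0$,
\begin{equation}\label{sharp}
 c\min\big\{R^{1/2}t^{-1/4},\ t^{-1/3}\big\}\le\ln\frac1{\delta(t,R)}\le CR^{1/2}t^{-1/4}.
\end{equation}
In particular, $\ln(1/\delta(t,R))$ is comparable to $R^{1/2}t^{-1/4}$ whenever $R_0\le R\le t^{-1/6}$.
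\end{theorem}

\begin{theorem}[Long-time behavior]\label{thm:long}
Let $d\le3$. The set $\Am=\bigcap_{t>0}S(t)\Km$ is invariant, compact in $W$, and attracts the whole of $\Km$ in the norm of $W$. It consists of smooth functions that are uniformly separated from $\pm1$, and it has finite fractal dimension in $W$. For $d=3$ it is the global attractor of \cite{SW}. Moreover, for every $u_0\in\Km$ there is a stationary solution $u_\infty\in\Sm$ such that $S(t)u_0\to u_\infty$ in $W$ as $t\to\infty$.
\end{theorem}

\begin{remark}
If $d\le3$ and $u_0\in\Xm$, then $u$ is bounded in $W$ by \eqref{smoothing} below, hence $u\in C([0,\infty);C(\barO))$. Thus $\|u_0\|_\infty<1$ implies $\sup_{t\ge0}\|u(t)\|_\infty<1$. This is the property asked for in \cite[Remark~2.1]{CJW}. That question is posed on a torus, where the construction and the estimates below apply without change.
\end{remark}

\begin{remark}
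Two points are not settled here. For $d=3$ and no bound on the energy, \eqref{rate} and \eqref{sharp} only place the best exponent of $1/t$ between $1/3$ and $7/12$. For $d\ge7$, we do not know whether \eqref{sep} holds. The elliptic estimate \eqref{ell1} behind our proof is false in those dimensions: if $v=1-\epsilon-|x|^2$ near the origin, then $|\nabla\mu(v)|\le C|x|^{-3}\ln(1/|x|)$ there, uniformly as $\epsilon\searrow0$, and this bound is square integrable for $d\ge7$.
\end{remark}

\section{\emph{A priori} estimates}\label{sec:apriori}

All computations in this section involve smooth functions separated from $\pm1$, so no approximation is needed to justify them.

\medskip\noindent{\bf Convexity estimate.}
We claim that there is $\Lambda\ge0$ such that, for all $v,z\in\Sm$,
\begin{equation}\label{convex}
 \calE(z)\ge\calE(v)+(\mu(v),z-v)+\frac14\|A(z-v)\|^2-\frac\Lambda2\|z-v\|_*^2.
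\end{equation}
The function
\[
 (r,\xi)\mapsto\beta'(r)|\xi|^2=\sup_{\zeta\in\RR^d}\big(2\xi\cdot\zeta+(r^2-1)|\zeta|^2\big)
\]
is convex on $(-1,1)\times\RR^d$. Also, $G''=(f')^2+\eta f'+ff''$ is bounded from below, because $ff''>0$ near $\pm1$. Put $w=z-v$ and $\psi(s)=\calE(v+sw)$ for $s\in[0,1]$. By \eqref{energy2} and \eqref{interp},
\[
 \psi''(s)\ge\|Aw\|^2-C\|w\|_V^2\ge\frac12\|Aw\|^2-\Lambda\|w\|_*^2.
\]
Since $\psi'(0)=(\mu(v),w)$, Taylor's formula gives \eqref{convex}.

Let $w=u_1-u_2$ be the difference of two classical solutions with data in $\Km$. Adding \eqref{convex} to the same inequality with $v,z$ exchanged, we get
\[
 \ddt\|w\|_*^2=-2(\mu(u_1)-\mu(u_2),w)\le-\|Aw\|^2+2\Lambda\|w\|_*^2.
\]
This proves \eqref{contdep} on the common interval of existence, and hence uniqueness. Now apply \eqref{contdep} to $u(s+h+\cdot)$ and $u(s+\cdot)$, divide by $h^2$ and let $h\searrow0$. As $\|\partial_tu\|_*=\|\nabla\mu\|$, we find
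\begin{equation}\label{mono}
 \|\nabla\mu(t)\|^2\le e^{C(t-s)}\|\nabla\mu(s)\|^2\qquad(0<s\le t<T).
\end{equation}

\medskip\noindent{\bf Energy estimate.}
We follow the classical smoothing argument for convex gradient flows \cite[Chapter~III]{Br}. Let $u$ be a classical solution. For $t>0$,
\begin{equation}\label{diss}
 \ddt\calE(u)+\|\nabla\mu\|^2=0.
\end{equation}
For fixed $z\in\Sm$, inequality \eqref{convex} gives
\[
 \frac12\ddt\|u-z\|_*^2=(\mu,z-u)\le\calE(z)-\calE(u)+\frac\Lambda2\|u-z\|_*^2.
\]
We multiply by $e^{-\Lambda t}$ and integrate. Using \eqref{coerc} and the monotonicity of $\calE(u(\cdot))$, we obtain
\begin{equation}\label{evi}
 \|u(t)-z\|_*^2+tE(u(t))\le C\big(\|u_0-z\|_*^2+tE(z)\big)\qquad(0<t\le1,\ t<T).
\end{equation}
We shall take for $z$ the functions
\begin{equation}\label{moll}
 z_\sigma=(1-\sigma)e^{-\sigma A}u_0+\sigma m\in\Sm,\qquad0<\sigma\le1.
\end{equation}
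They satisfy $1-\|z_\sigma\|_\infty\ge\sigma(1-|m|)$, and $z_\sigma\to u_0$ in $H$ as $\sigma\searrow0$. The functions $(1-e^{-x})^2/x$ and $x^2e^{-2x}$ are bounded on $(0,\infty)$ and tend to $0$ at the origin. Hence an eigenfunction expansion, dominated convergence and \eqref{dist} show that
\begin{equation}\label{rho}
 \varrho(\sigma):=\sigma^{-1}\|u_0-z_\sigma\|_*^2+\sigma^2E(z_\sigma)\le C,\qquad\lim_{\sigma\searrow0}\varrho(\sigma)=0.
\end{equation}
For $\sigma=t^{1/3}$, estimate \eqref{evi} becomes
\begin{equation}\label{evi2}
 \sigma^{-1}\|u(t)-z_\sigma\|_*^2+\sigma^2E(u(t))\le C\varrho(\sigma),
\end{equation}
so that $E(u(t))\le Ct^{-2/3}$. If $u_0\in\Xm$, then $\|Az_\sigma\|\le\|Au_0\|$, and Jensen's inequality for the convex function $\beta^2$ gives $E(z_\sigma)\le E(u_0)+C$. Letting $\sigma\searrow0$ in \eqref{evi}, we then get $E(u(t))\le CE(u_0)$. Finally, by \eqref{mono}, \eqref{diss} and \eqref{coerc},
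\[
 t\|\nabla\mu(t)\|^2\le C\int_{t/2}^t\|\nabla\mu\|^2\dd s\le CE(u(t/2)).
\]
Altogether,
\begin{equation}\label{smoothing}
 E(u(t))+t\|\nabla\mu(t)\|^2\le C\min\{E(u_0),\,t^{-2/3}\}\qquad(0<t\le1,\ t<T).
\end{equation}

\medskip\noindent{\bf Elliptic estimate.}
The next result converts a bound on $\nabla\mu$ into strict separation.

\begin{proposition}\label{prop:ell}
Let $v\in\Sm$, $\omega=\omega(v)$, $\mu=\mu(v)$ and $K=1+\|\nabla\mu\|$. Then
\begin{equation}\label{ell1}
 \|\omega\|_V+\|v\|_{W^{2,7}(\Omega)}\le CK,\qquad\|\beta(v)\|_\infty\le CK^3.
\end{equation}
If $d=3$, then for every $k\ge1$,
\begin{equation}\label{ell2}
 \|\beta(v)\|_\infty+\|\Delta v\|_\infty\le C\big(k^{-3/4}K+k^{3/4}E(v)^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the mean value of $\mu$.} This step is taken from \cite[Section~3]{SW}. By \eqref{defN} and integration by parts,
\[
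 (\mu,v-m)=\|\Delta v\|^2+\io\Big(\frac{2(1-mv)}{(1-v^2)^2}+\eta-2\lambda\Big)|\nabla v|^2\dd x+\io G'(v)(v-m)\dd x.
\]
The left-hand side equals $(\mu-\overline\mu,v-m)\le C\|\nabla\mu\|$. For $|r|<1$ we have
\[
 \frac{2(1-mr)}{(1-r^2)^2}\ge(1-|m|)|\beta''(r)|,\qquad G'(r)(r-m)\ge c|G'(r)|-C,\qquad\beta(r)^2\le C(1+|G'(r)|),
\]
the last two because $G'/(\beta\beta')\to1$ as $|r|\to1$. Using also $\|\nabla v\|^2\le C\|\Delta v\|$, we infer
\[
 E(v)+\io\big(|\beta''(v)||\nabla v|^2+|G'(v)|\big)\dd x\le CK.
\]
Since $\io\mu\dd x=\io(\beta''(v)|\nabla v|^2+G'(v))\dd x$, it follows that
\begin{equation}\label{muV}
 \|\mu\|_V\le CK,\qquad\|\omega\|^2\le CE(v)\le CK.
\end{equation}

\emph{Step 2: comparison.} We have $\dn\omega=0$ and, for $k\ge1$,
\begin{equation}\label{schr}
 (A+k+\beta'(v))\,\omega=g_k:=\mu+(k+\lambda-\eta)\omega.
\end{equation}
Let $h=(A+k)^{-1}|g_k|$, so that $h\in W$ and $h\ge0$. As $\beta'>0$,
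\[
 (A+k+\beta'(v))(\pm\omega-h)=\pm g_k-|g_k|-\beta'(v)h\le0.
\]
Testing with the positive part of $\pm\omega-h$ shows that this positive part vanishes. Thus
\begin{equation}\label{comp}
 |\omega|\le(A+k)^{-1}|g_k|\quad\text{in }\Omega.
\end{equation}
Next, test $Av+\beta(v)=\omega+\lambda v$ with $|\beta(v)|^{q-2}\beta(v)$. The term with $Av$ is nonnegative, so $\|\beta(v)\|_q\le\|\omega+\lambda v\|_q$. Therefore, with $C$ independent of $q$,
\begin{equation}\label{betaq}
 \|\beta(v)\|_q+\|\Delta v\|_q\le3\|\omega\|_q+C\qquad(2\le q\le\infty).
\end{equation}
If $d=3$, then \eqref{comp} and \eqref{res1}, with $q=6$ and $q=2$, give
\[
 \|\omega\|_\infty\le C\big(k^{-3/4}\|\mu\|_6+k^{3/4}\|\omega\|\big).
\]
Together with \eqref{muV} and \eqref{betaq}, this proves \eqref{ell2}.

\emph{Step 3: all dimensions $d\le6$.} Take $k=1$. Testing \eqref{schr} with $\omega$ yields $\|\omega\|_V\le\|g_1\|\le CK$, whence $\|g_1\|_3\le CK$. By \eqref{comp}, \eqref{res2} and \eqref{betaq},
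\begin{equation}\label{expint}
 \|\beta(v)\|_q+\|\Delta v\|_q\le Cq^{2/3}K\qquad(3\le q<\infty).
\end{equation}
The choice $q=7$ completes the first estimate in \eqref{ell1} and shows that $v$ has Lipschitz constant at most $CK$.

Let $B=\|\beta(v)\|_\infty$. We may assume $B\ge3K$. By \eqref{dist}, $1-|v(x_0)|\le2e^{-2B}$ at some $x_0\in\barO$. Hence $1-|v|\le3e^{-2B}$ at all points of $\Omega$ within distance $ce^{-2B}/K$ of $x_0$. These points form a set of measure at least $ce^{-3dB}$, on which $|\beta(v)|\ge B-1\ge B/2$. Now \eqref{expint} with $q=B$ gives $cB\le CB^{2/3}K$, that is, $B\le CK^3$.
\end{proof}

\noindent{\bf Separation estimate.}
Let $u$ be a classical solution on $[0,T)$. For $t\le1$, \eqref{smoothing} gives $\|\nabla\mu(t)\|\le Ct^{-5/6}$. For $t>1$ we apply it to the solution starting from $u(t-1)\in\Km$, and get $\|\nabla\mu(t)\|\le C$. By \eqref{ell1}, for all $t\in(0,T)$,
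\begin{equation}\label{global}
 \|\omega(t)\|_V+\|u(t)\|_{W^{2,7}(\Omega)}\le C(1+t^{-5/6}),\qquad\|\beta(u(t))\|_\infty\le C(1+t^{-5/2}).
\end{equation}
In view of \eqref{dist}, this yields \eqref{univ} for $t<T$. If $d=3$, then \eqref{ell2} with $k=t^{-1/3}$ and \eqref{smoothing} yield \eqref{rate} for $t<T$.

\section{Existence of classical solutions}\label{sec:exi}

\subsection{Separated initial data}

\begin{lemma}\label{lem:reg}
For every $u_0\in\Dm$ there is a classical solution $u\in C([0,\infty);W_7)$, and
\begin{equation}\label{duhamel}
 u(t)=e^{-tA^3}u_0-\int_0^tAe^{-sA^3}N(u(t-s))\dd s.
\end{equation}
\end{lemma}

\begin{proof}
We work in $L^7(\Omega)$. Since $W_7\subset C^1(\barO)$, the map $N$ is real analytic from the open set $\{v\in W_7:\|v\|_\infty<1\}$ into $L^7(\Omega)$. For $y=(1+A)^{-1}u$, consider
\begin{equation}\label{abstract}
 \partial_ty+A^3y=-A(1+A)^{-1}N((1+A)y),\qquad y(0)=(1+A)^{-1}u_0.
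\end{equation}
The operator $A^3$ is sectorial and its fractional domain of order $2/3$ is $D(A^2)$. The right-hand side is analytic from an open subset of $D(A^2)$ into $L^7(\Omega)$. By the theory of semilinear parabolic equations \cite[Sections~3.3--3.4]{He}, there is a maximal solution $y\in C([0,T);D(A^2))$, given by the variation of constants formula. For $t>0$ it takes values in $D(A^3)$ and is a smooth function of $t$ with values in $D(A^2)$. By \eqref{abstract}, it is then also smooth with values in $D(A^3)$.

Thus $u=(1+A)y\in C([0,T);W_7)\cap C^\infty((0,T);D(A^2))$ satisfies \eqref{duhamel}. With $\mu=A^2u+N(u)$, we have
\[
 \mu=(1+A)^{-1}(\mu-\partial_tu),\qquad u=(1+A)^{-2}\big(\mu-N(u)+2Au+u\big).
\]
Suppose that $u$ is smooth in $t>0$ with values in $W^{j,7}(\Omega)$, for some $j\ge4$. By elliptic regularity, repeated use of the first identity gives the same for $\mu$. The second identity then gives smoothness of $u$ with values in $W^{j+2,7}(\Omega)$. By induction, $u\in C^\infty((0,T)\times\barO)$. The two identities also contain \eqref{eq:1} and \eqref{eq:bc}, so $u$ is a classical solution on $[0,T)$.

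If $T$ were finite, \eqref{global} would bound $N(u)$ in $L^7(\Omega)$ on $[0,T)$. By \eqref{duhamel} and \eqref{semi}, $u(t)$ would converge in $W_7$ as $t\nearrow T$. The limit would lie in $\Dm$ by \eqref{global}, and the solution could be continued. Hence $T=\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Uniqueness and \eqref{univ}--\eqref{rate} were proved in Section~\ref{sec:apriori}. For existence, let $u_0\in\Km$, and let $u_n$ be the solution from Lemma~\ref{lem:reg} with datum $z_{1/n}$, see \eqref{moll}. By \eqref{contdep}, $u_n$ converges in $C([0,T];V')$, for every $T<\infty$, to a function $u$ with $u(0)=u_0$.

Fix $s>0$. Estimate \eqref{global} for $u_n(s)$ and the compact embedding $W_7\subset C(\barO)$ show that $u(s)\in\Dm$. Let $\tilde u$ be the solution from Lemma~\ref{lem:reg} with datum $u(s)$. By \eqref{contdep}, $u_n(s+t)\to\tilde u(t)$ in $V'$, so $u(s+\cdot)=\tilde u$. As $s$ is arbitrary, $u$ is smooth, satisfies $|u|<1$, and solves \eqref{eq:1}--\eqref{eq:bc} for $t>0$.

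It remains to check continuity in $H$ at $t=0$. Applying \eqref{evi} to $u(s+\cdot)$ and letting $s\searrow0$, we see that \eqref{evi} and \eqref{evi2} hold for $u$. With $\sigma=t^{1/3}$, \eqref{interp} and \eqref{rho} give
\[
 \|u(t)-z_\sigma\|^2\le C\big(\sigma\varrho(\sigma)\big)^{2/3}\big(\sigma^{-2}\varrho(\sigma)\big)^{1/3}=C\varrho(\sigma)\to0\quad\text{as }t\searrow0.
\]
Since $z_\sigma\to u_0$ in $H$, the function $u$ is a classical solution.

Finally, let $d=3$ and $u_0\in\Xm$. By \cite[Theorem~2.3]{SW}, there is a unique weak solution $\hat u$ with datum $u_0$, and the difference of two weak solutions with data in $\Xm$ obeys \eqref{contdep}. For $s>0$, the function $u(s+\cdot)$ is smooth and separated up to the initial time, so it is a weak solution in the sense of \cite{SW}. Hence $\|u(s+t)-\hat u(t)\|_*\le e^{Ct}\|u(s)-u_0\|_*$. Letting $s\searrow0$ gives $u=\hat u$.\qed

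\section{Optimality of the rate}\label{sec:opt}

In this section $d=3$. The upper bound in \eqref{sharp} follows from \eqref{rate} and \eqref{dist}, so only the lower bound has to be proved.

\subsection{Initial data and linear estimates}

We may assume $0\in\Omega$. Fix $\chi\in C^\infty(\barO)$ and $\phi\in C^\infty(\RR^3)$, both with values in $[0,1]$ and vanishing only at the origin, such that
\begin{align*}
 &\chi(x)=|x|^2\ \text{ near }0,\qquad\chi=1\ \text{ near }\partial\Omega,\qquad b_1:=(1-m)/\overline\chi<2,\\
 &\phi(y)=|y|^2-|y|^6\ \text{ for }|y|\le1/4,\qquad\phi(y)=1\ \text{ for }|y|\ge1.
\end{align*}
Then
\begin{equation}\label{phi}
 D^2\phi\ge\tfrac32I\ \text{ on }\{|y|\le1/4\},\qquad\kappa:=\min_{|y|\ge1/4}\phi>0,\qquad\Delta^3\phi(0)=-5040.
\end{equation}
Let $a_0=\frac14\min\{1-m,\,2-b_1\}$. We use parameters $\tau,\varepsilon\in(0,1)$, a length $\ell$, and an amplitude $a$ with
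\[
 \ell^{1/2}\le a\le a_0.
\]
We shall fix first $\tau$, then $\varepsilon$, and then take $\ell$ small, uniformly in $a$. Until the last step, the constants do not depend on these four quantities. In particular, $\ell$ is so small that the ball $\{|x|\le\ell\}$ lies in $\Omega$ and $\chi=|x|^2$ on it. Define
\[
 u_0(x)=1-a\big(\tau+\phi(x/\ell)\big)-b\chi(x),
\]
with $b$ determined by $\overline{u_0}=m$. The choice of $a_0$ gives $(1-m)/2\le b\le b_1$ and
\[
 -1+2a_0\le u_0\le1-\tau a.
\]
Being constant near $\partial\Omega$, the function $u_0$ belongs to $\Sm$ and to the domain of every power of $A$. Since $1-u_0\ge c|x|^2$, we have $\|\beta(u_0)\|\le C$. As $a^2\ge\ell$, scaling yields
\begin{equation}\label{data}
 E(u_0)\le Ca^2/\ell,\qquad\|A^ju_0\|\le C_j\,a\,\ell^{3/2-2j}\quad(j\ge1).
\end{equation}

We work with the norm
\[
 [g]=\|g\|_\infty+\ell\|\nabla g\|_\infty+\ell^2\|D^2g\|_\infty.
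\]
Let $1<q<\infty$, and let $g$ be in the domain of $A^3$ in $L^q(\Omega)$. The Gagliardo--Nirenberg inequality and elliptic regularity give
\begin{equation}\label{GN}
 r^i\|D^ig\|_\infty\le C_q\,r^{-3/q}\big(\|g\|_q+r^6\|A^3g\|_q\big)\qquad(i=0,1,2,\ 0<r\le1).
\end{equation}
Taking $r=s^{1/6}$ and using \eqref{semi}, we obtain
\begin{equation}\label{kernel}
 [Ae^{-sA^3}h]\le C_q\,\ell^2s^{-2/3-1/(2q)}\|h\|_q\qquad(0<s\le\ell^6).
\end{equation}
Let $U(t)=e^{-tA^3}u_0$. We apply \eqref{GN} with $q=2$ and $r=\ell$, together with \eqref{data} and the bounds $|e^{-x}-1|\le x$, $|e^{-x}-1+x|\le x^2$ for $x\ge0$. This gives
\begin{equation}\label{taylor}
 [U(t)-u_0]\le Ca\,t\ell^{-6},\qquad[U(t)-u_0+tA^3u_0]\le Ca\,(t\ell^{-6})^2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rate}}

Let $u(t)=S(t)u_0$, and set
\[
 v=1-u,\qquad w=u-U,\qquad Q=a\ell^{-2}\in[\ell^{-3/2},\ell^{-2}],\qquad B=\varepsilon Q.
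\]
For small $\ell$ we have $\|\beta(u_0)\|_\infty\le C+\ln(1/(\tau a))<B$. By Lemma~\ref{lem:reg} and \eqref{kernel} with $q=7$, the functions $\|\beta(u(t))\|_\infty$ and $[w(t)]$ are continuous on $[0,\infty)$, and $w(0)=0$. Let $t_1$ be the largest time in $(0,\tau\ell^6]$ such that
\begin{equation}\label{boot}
 \|\beta(u(t))\|_\infty\le B\quad\text{and}\quad[w(t)]\le\tau a\qquad\forall\,t\in[0,t_1].
\end{equation}
We shall show that the first inequality is an equality at $t_1$.

\medskip\noindent{\bf Step 1: the singular terms.}
Let $t\in[0,t_1]$. By \eqref{taylor} and \eqref{boot}, $[u(t)-u_0]\le C\tau a$. Hence, by \eqref{phi}, for $\tau$ small enough,
\begin{align}
 &u\ge-1+a_0,\qquad|\nabla v|\le Ca/\ell,\qquad|D^2v|\le CQ &&\text{in }\Omega,\label{shape1}\\
 &v(t,x)\ge\kappa a/2>v(t,0) &&\text{for }|x|\ge\ell/4,\label{shape2}\\
 &D^2v\ge QI &&\text{for }|x|\le\ell/4.\label{shape3}
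\end{align}
Thus $v(t,\cdot)$ attains its minimum at a point $x_t$ with $|x_t|<\ell/4$. For $|x|\le\ell/4$, Taylor's formula at $x_t$ and the positivity of $v$ give
\[
 v(t,x)\ge\tfrac12Q|x-x_t|^2,\qquad|\nabla v(t,x)|\le CQ|x-x_t|.
\]
Combining this with \eqref{shape1}--\eqref{shape2} outside the ball, we find
\[
 |\nabla v|^2\le CQv,\qquad Q/v\le C\big(|x-x_t|^{-2}+\ell^{-2}\big)\qquad\text{in }\Omega.
\]
Since $u\ge-1+a_0$ and $B\le Q$, we also have $|f'(u)|+|\eta|\le C/v$, $|\beta''(u)|\le C/v^2$ and $|G'(u)|\le CQ/v$. Therefore $|N(u)|\le CQ/v$ by \eqref{defN}. As $v\ge e^{-2B}$ by \eqref{dist}, we conclude that
\begin{equation}\label{Nbound}
 |N(u(t))|\le C\min\big\{|x-x_t|^{-2}+\ell^{-2},\ Qe^{2B}\big\}\quad\text{in }\Omega.
\end{equation}

\medskip\noindent{\bf Step 2: the solution follows the linear flow.}
Let $0<s\le t\le t_1$ and $I(s)=[Ae^{-sA^3}N(u(t-s))]$. By \eqref{duhamel}, $[w(t)]\le\int_0^tI(s)\dd s$. Write $N(u(t-s))=N_1+N_2$, where $N_1$ is the restriction to the ball of radius $s^{1/6}\le\ell$ centered at $x_{t-s}$. The first bound in \eqref{Nbound} gives
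\[
 \|N_1\|_{6/5}\le Cs^{1/12},\qquad\|N_2\|_3\le C\big(s^{-1/6}+\ell^{-2}\big).
\]
Using \eqref{kernel} with $q=6/5$ and $q=3$, we get
\begin{equation}\label{I1}
 I(s)\le C\big(\ell^2s^{-1}+s^{-5/6}\big).
\end{equation}
The second bound in \eqref{Nbound} and \eqref{kernel} with $q=3$ give
\begin{equation}\label{I2}
 I(s)\le C\ell^2s^{-5/6}Qe^{2B}.
\end{equation}
We use \eqref{I2} for $s\le s_0:=(Qe^{2B})^{-6}$ and \eqref{I1} for $s>s_0$. Since $t\le\ell^6$ and $Q\le\ell^{-2}$, there is a constant $C_*\ge1$, depending only on $\Omega,\lambda,\eta,m$, such that
\[
 [w(t)]\le C\ell^2\Big(1+\ln\frac1{s_0}\Big)+C\ell\le C\ell^2(1+\ln Q+B)+C\ell\le C_*(\varepsilon a+\ell).
\]
Choose $\varepsilon=\tau/(4C_*)$. If $\ell\le\varepsilon^2$, then $\ell\le\varepsilon a$, and so
\begin{equation}\label{half}
 [w(t)]\le\tau a/2\qquad\forall\,t\in[0,t_1].
\end{equation}

\medskip\noindent{\bf Step 3: the exit time.}
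By \eqref{phi}, $A^3u_0=-5040\,a\ell^{-6}$ at the origin. Thus \eqref{taylor} and \eqref{half} yield
\[
 0<v(t_1,0)\le\tau a-5040\,a\,t_1\ell^{-6}+C\tau^2a+\tau a/2.
\]
We fix $\tau$ so small that Step~1 applies and $C\tau\le1/2$ here. It follows that $t_1<\tau\ell^6$. By \eqref{half} and the maximality of $t_1$,
\begin{equation}\label{hit}
 \|\beta(u(t_1))\|_\infty=B=\varepsilon a\ell^{-2}.
\end{equation}
Recall that $B\ge\varepsilon\ell^{-3/2}$ and $u\ge-1+a_0$. For small $\ell$, \eqref{hit} and \eqref{dist} therefore imply $\min v(t_1,\cdot)\le2e^{-2B}\le\tau a/4$. On the other hand, \eqref{taylor} and \eqref{half} give $v(t_1,\cdot)\ge\tau a/2-Ca\,t_1\ell^{-6}$. Hence
\begin{equation}\label{late}
 t_1\ge c_*\ell^6,\qquad c_*:=\tau/(4C).
\end{equation}

\medskip\noindent{\bf Step 4: conclusion.}
The numbers $\tau,\varepsilon,c_*$ are now fixed. By \eqref{smoothing} and \eqref{data}, there is $R_0$, independent of $a$ and $\ell$, such that $E(u(s))\le R_0a^2/\ell$ for $0\le s\le t_1$. Given $R\ge R_0$ and $0<t\le t_0$, put
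\[
 \ell=(t/c_*)^{1/6},\qquad a=\min\big\{a_0,\ (R\ell/R_0)^{1/2}\big\}.
\]
If $t_0$ is small, all the conditions imposed on $\ell$ and $a$ are met, and $t_1\ge t$ by \eqref{late}. The datum $\tilde u_0=u(t_1-t)\in\Sm$ satisfies $E(\tilde u_0)\le R$. By \eqref{hit},
\[
 \|\beta(S(t)\tilde u_0)\|_\infty=B\ge c\min\big\{t^{-1/3},\ R^{1/2}t^{-1/4}\big\}.
\]
Consequently $\delta(t,R)\le2e^{-2B}\le e^{-B}$, which is the lower bound in \eqref{sharp}.\qed

\section{Long-time behavior}\label{sec:long}

We prove Theorem~\ref{thm:long}, so $d\le3$. Once separation is known, the arguments are standard. By \eqref{global} and \eqref{eq:3}, the set $S(1)\Km$ is uniformly separated from $\pm1$ and bounded in $W_7\cap H^3(\Omega)$. It contains $S(t)\Km$ for all $t\ge1$. By interpolation,
\begin{equation}\label{holder}
 \|v_1-v_2\|_W\le C\|v_1-v_2\|_*^{1/4}\qquad\forall\,v_1,v_2\in S(1)\Km.
\end{equation}

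\subsection{The global attractor}

With the distance induced by $\|\cdot\|_*$, the set $\Km$ is compact and $S(t)$ is a continuous semigroup on it. Hence $\Am$ is nonempty, compact and invariant, and it attracts $\Km$. By \eqref{holder}, compactness and attraction also hold in $W$. On $S(1)\Km$, the distance of $W$ is equivalent to the distance $\|v_1-v_2\|_W+\|\beta(v_1)-\beta(v_2)\|$ of \cite{SW}. Since a global attractor is unique, $\Am$ is the one obtained there. Smoothness and uniform separation follow from $\Am\subset S(1)\Km$.

Let $w=u_1-u_2$ be the difference of two trajectories in $\Am$. The bounds above and the embedding $W\subset L^\infty(\Omega)$ imply $\|N(u_1)-N(u_2)\|\le C\|Aw\|$. Thus
\[
 \frac12\ddt\|w\|^2+\|\nabla Aw\|^2=-(N(u_1)-N(u_2),Aw)\le C\|Aw\|^2.
\]
Multiplying by $t$, integrating and using \eqref{contdep}, we obtain
\[
 \|w(1)\|^2\le C\int_0^1\|Aw\|^2\dd t\le C\|w(0)\|_*^2.
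\]
We now apply \cite[Lemma~1.3]{MP}: if $Y$ is compactly embedded in $X$, a set $\mathcal C$ is bounded in $X$, and a map $L$ with $\mathcal C\subset L\mathcal C$ is Lipschitz on $\mathcal C$ from $X$ to $Y$, then $\mathcal C$ has finite fractal dimension in $X$. With $X=V'$, $Y=H$ and $L=S(1)$, we find that $\Am$ has finite fractal dimension in $V'$. By \eqref{holder}, the same holds in $W$.

\subsection{Convergence to equilibrium}

Let $Z=\{z\in W:\overline z=0\}$. Since $W\subset C(\barO)$, the functional $\calE$ is real analytic on the open subset $\{\|v\|_\infty<1\}$ of $m+Z$. For $v\in\Sm$ we have $\|\calE'(v)\|_{Z'}\le C\|\nabla\mu(v)\|$.

Let $u(t)=S(t)u_0$. By \eqref{diss}, $\nabla\mu\in L^2(1,\infty;H)$. Hence there are $t_n\to\infty$ and $u_\infty\in\Am$ such that $\|\nabla\mu(t_n)\|\to0$ and $u(t_n)\to u_\infty$ in $W$. Thus $\calE'(u_\infty)=0$, and $e(t):=\calE(u(t))-\calE(u_\infty)$ decreases to $0$.

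By \eqref{energy2}, the bilinear form $\calE''(u_\infty)$ is the sum of $(A\,\cdot,A\,\cdot)$ and a form that is bounded on $V\times V$. It therefore defines a Fredholm operator of index zero from $Z$ to $Z'$. At a critical point of an analytic functional with this property, the \L ojasiewicz--Simon inequality holds \cite{Ch,FM}: there are $\theta\in[1/2,1)$, $\gamma>0$ and a neighborhood $\mathcal U$ of $u_\infty$ in $m+Z$ such that
\[
 \gamma\,|\calE(v)-\calE(u_\infty)|^\theta\le\|\calE'(v)\|_{Z'}\qquad\forall\,v\in\mathcal U.
\]
If $e$ vanishes at some time, then $u\equiv u_\infty$ from that time on, by \eqref{diss}. Otherwise, as long as $u(t)\in\mathcal U$,
\[
 -\ddt\,e(t)^{1-\theta}=(1-\theta)\,e(t)^{-\theta}\|\nabla\mu\|^2\ge\gamma'\|\nabla\mu\|=\gamma'\|\partial_tu\|_*
\]
for some $\gamma'>0$. Consequently, $\|u(t)-u(t_n)\|_*\le e(t_n)^{1-\theta}/\gamma'$ for $t\ge t_n$, up to the first exit from $\mathcal U$. By \eqref{holder}, no exit occurs if $n$ is large. Letting $n\to\infty$, we conclude that $u(t)\to u_\infty$ in $W$. Finally, $S(s)u_\infty=\lim_{t\to\infty}u(t+s)=u_\infty$ for all $s\ge0$, so $u_\infty$ is stationary. This completes the proof of Theorem~\ref{thm:long}.\qed

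\end{document}
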